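\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\DeclareMathOperator{\Psef}{Psef}
\DeclareMathOperator{\Segre}{Segre}
\DeclareMathOperator{\Schur}{Schur}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

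\title[Pseudoeffective characteristic classes]{Pseudoeffective characteristic classes of nef vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

By a theorem of Fulton and Lazarsfeld \cite{FL}, the polynomials in the Chern classes that are numerically nonnegative for every nef vector bundle are the nonnegative combinations of Schur polynomials. For a globally generated bundle this has a geometric explanation, since each Schur class is represented by a degeneracy locus. For a nef line bundle, too, the classes in question are limits of effective cycles. However Debarre, Ein, Lazarsfeld and Voisin \cite{DELV} discovered that in higher codimension numerical positivity does not imply effectivity, even in the limit, and they asked which characteristic classes of nef bundles are limits of effective cycles. We will see that few of them are. We answer the question completely, in every codimension, for polynomials in $c_1$ and $c_2$ and for products of Schur classes. In both cases only the classes built from Segre classes survive.

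To be more precise, let $X$ be a smooth complex projective variety, let $N^k(X)$ be the real vector space of codimension $k$ cycles modulo numerical equivalence, and let $\Psef^k(X)\subseteq N^k(X)$ be the closure of the cone of effective classes. Give $c_j$ the weight $j$. Following \cite[Problem 6.6]{DELV}, denote for $k\le n$ by $\Sigma_{k,n}$ the cone of real weighted homogeneous polynomials $P$ of degree $k$ such that
\[ P(E)\ \in\ \Psef^k(X) \]
for every nef bundle $E$ on every smooth projective variety $X$ of dimension $n$. These cones decrease with $n$, and we put $\Sigma_k=\bigcap_n\Sigma_{k,n}$. One gets the same cones by using ample bundles (Lemma \ref{ample}).

Define the Segre polynomials $h_j$ by
\[ (1-c_1+c_2-\cdots)(1+h_1+h_2+\cdots)\ =\ 1, \]
so that $h_1=c_1$ and $h_2=c_1^2-c_2$. As $\mu$ runs over the partitions of $k$, the products $h_\mu=h_{\mu_1}h_{\mu_2}\cdots$ form a basis of the polynomials of degree $k$, and so do the Schur polynomials $s_\mu=\det(c_{\mu_p-p+q})$. Call $\Segre_k$ and $\Schur_k$ the cones spanned by these two bases. It is observed in \cite{DELV} that
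\begin{equation}\tag{*}
\Segre_k\ \subseteq\ \Sigma_{k,n}\ \subseteq\ \Schur_k,
\end{equation}
and suggested that one of the two inclusions might be an equality. The second one is an equality for $k\ge n-1$, because nef classes of curves are pseudoeffective.

We show first that for polynomials in the first two Chern classes, it is the lower bound that is correct:

\begin{theoremalpha}\label{A}
Let $P=\sum a_\mu h_\mu$ be an element of $\Sigma_k$. Then $a_\mu\ge0$ whenever all the parts of $\mu$ are at most $2$. In particular, a weighted homogeneous polynomial in $c_1$ and $c_2$ is pseudoeffective for all nef vector bundles if and only if it has nonnegative coefficients as a polynomial in $c_1$ and $c_1^2-c_2$, and
\[ \Sigma_2\ =\ \Segre_2. \]
\end{theoremalpha}

\noindent Thus however large $t$ may be, there is an ample vector bundle $E$ for which $c_2(E)+t\,c_1(E)^2$ is not pseudoeffective.

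Theorem \ref{A} requires bundles of unbounded rank. The next statement applies to each rank separately, and to polynomials in all the Chern classes.

\begin{theoremalpha}\label{B}
Given $e,k\ge2$, there is an ample vector bundle $E$ of rank $e$ on a smooth projective variety of dimension $ek+k-1$ with the following property. If $P\in\RR[c_1,\dots,c_e]$ is nonzero and weighted homogeneous of degree $k$, and if $P(E)$ is pseudoeffective, then the coefficient of $c_1^k$ in $P$ is strictly positive.
\end{theoremalpha}

\noindent So a nonzero characteristic class that vanishes on line bundles is never pseudoeffective for all ample bundles. Every Schur polynomial other than $h_j=s_{(1,\dots,1)}$ vanishes on line bundles, and we obtain:

\begin{corollaryalpha}\label{C}
Let $P$ be a product of Schur polynomials that is not identically zero in rank $e$. Then $P(E)$ is pseudoeffective for all ample bundles $E$ of rank $e$ if and only if every factor is a Segre polynomial.
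\end{corollaryalpha}

In a fixed dimension $n\ge k+3$, neither of the two possibilities in (*) occurs. In codimension two we find the rate at which $\Sigma_{2,n}$ shrinks to $\Segre_2$.

\begin{theoremalpha}\label{D}
The cone $\Sigma_{2,n}$ is spanned by $c_1^2-c_2$ and $c_2+t_nc_1^2$, where
\[ \frac n4-1\ \le\ t_n\ \le\ n-1. \]
Furthermore, both inclusions in \textup{(*)} are strict whenever $2\le k\le n-3$.
\end{theoremalpha}

All of these results come from one family of examples, the universal quotients $Q$ on Grassmann bundles of the Hodge bundle over compact unitary Shimura varieties. The curvature of $Q$ is the sum of a term of the kind found on a Grassmannian and a transposed term coming from the base. Each term by itself has semipositive Schur forms, but their sum does not. A property of a Chern--Weil form usually says little about its cohomology class. Here, however, the form $c_1(Q)$ has a null foliation whose holonomy is so large that $P(Q)$ can be pseudoeffective only if its Chern--Weil form is semipositive (Theorem \ref{rigid}). What remains is linear algebra. The lower bounds on $\Sigma_{k,n}$ come from Siu's criterion for bigness.

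The problem of \cite{DELV} was raised again by Fulger and Lehmann \cite[\S6]{FuL}. The recent work on Schur classes of nef bundles has mostly found further ways in which they resemble products of nef divisors: see \cite{RT}, \cite{LS}, \cite{LZ} for Hodge--Riemann relations, and \cite{Xiao} for positive representatives in codimension $n-1$. The pointwise positivity of Schur forms is studied in \cite{Fin}, \cite{Wan} and \cite{Du}. We take from Finski \cite{Fin} the point of view that curvature is a positive map between matrix algebras. Partial transposition as a test of positivity is due to Peres \cite{Per}, and Lemma \ref{marcus} is modelled on the permanent inequality of Marcus \cite{Mar}. The use of null foliations on projective bundles over locally symmetric varieties goes back to Mok's metric rigidity theorem \cite{Mok}; see also \cite{KM}. Siu's criterion has been applied to cycles of higher codimension by Dang \cite{Dang}.

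The paper is arranged as follows. After some preliminaries in \S1, we construct the examples in \S2 and pass from classes to forms. Theorem \ref{A} is proved in \S3, and Theorem \ref{B} and its corollary in \S4. In \S5 we prove Theorem \ref{D} and give complements on bundles of bounded rank and on quotients of Nakano semipositive bundles. We do not determine the whole of $\Sigma_k$ for $k\ge3$, and in \S6 we explain what stands in the way.

\section{Positivity of forms and of classes}

In this section we fix notation and prove two lemmas, one about forms on a vector space and one about twisting vector bundles.

\subsection*{Semipositive forms}
Let $T$ be a complex vector space of dimension $n$. For $\phi,\psi\in\bigwedge^kT^*$ we write
\[ [\phi,\psi]\ =\ i^{k^2}\phi\wedge\overline\psi. \]
The constant is such that
\begin{equation}\label{mult}
[\phi,\psi]\wedge[\phi',\psi']\ =\ [\phi\wedge\phi',\psi\wedge\psi'].
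\end{equation}
A real $(k,k)$-form $\eta$ determines a Hermitian form $w\mapsto\eta(w)$ on $\bigwedge^kT$, by linear extension of the rule $[\phi,\psi](w)=\phi(w)\overline{\psi(w)}$. As in \cite[\S1]{DELV}, we call $\eta$ \emph{semipositive} if $\eta(w)\ge0$ for all $w$, decomposable or not. The semipositive cones in bidegrees $(k,k)$ and $(n-k,n-k)$ are dual to each other. A real $(k,k)$-current on a complex manifold is \emph{semipositive} if it is nonnegative on semipositive test forms. This holds for the current of integration over an effective cycle.

\begin{lemma}\label{null}
Let $\Omega$ be a positive definite $(1,1)$-form on $T$, and let $\omega$ be a semipositive $(1,1)$-form of rank $d<n$. Suppose that $k\le d$, and that $\eta$ is a semipositive $(k,k)$-form with
\[ \eta\wedge\omega^{d-k+1}\wedge\Omega^{n-d-1}\ =\ 0. \]
Then $\eta$ is pulled back from $T/\ker\omega$.
\end{lemma}

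\begin{proof}
Choose a basis $\ell_1,\dots,\ell_n$ of $T^*$ such that $\Omega=\sum_j[\ell_j,\ell_j]$ and $\omega=\sum_{j\le d}\lambda_j[\ell_j,\ell_j]$ with $\lambda_j>0$. Then
\[ \omega^{d-k+1}\wedge\Omega^{n-d-1}\ =\ \sum_{|J|=n-k}m_J\,[\ell_J,\ell_J] \]
with $m_J\ge0$. One has $m_J>0$ as soon as $J$ contains at least $d-k+1$ elements of $\{1,\dots,d\}$, that is, as soon as the complement of $J$ is not contained in $\{1,\dots,d\}$. Write $\eta=\sum\eta_{I,I'}[\ell_I,\ell_{I'}]$. The matrix $(\eta_{I,I'})$ is positive semidefinite, and the hypothesis says that $\eta_{I,I}=0$ for $I\not\subseteq\{1,\dots,d\}$. So the corresponding rows and columns vanish.
\end{proof}

\subsection*{Nef and ample bundles}
Pseudoeffectivity is preserved by push-forward, by flat pull-back, and by multiplication with a nef divisor class. Let $E$ be a bundle of rank $e$ on $X$, let $\pi:\PP(E)\to X$ be its bundle of one-dimensional quotients, and put $\xi=c_1(\OO(1))$. Then
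\begin{equation}\label{segre}
\pi_*\,\xi^{e-1+j}\ =\ h_j(E).
\end{equation}
So multiplication by $h_j(E)$ preserves pseudoeffectivity when $E$ is nef, which gives the first inclusion in (*). Likewise, by passing to $X\times\PP^1$ one sees that $\Sigma_{k,n+1}\subseteq\Sigma_{k,n}$.

\begin{lemma}\label{ample}
Let $Q$ be a nef bundle of rank $e$ on a smooth projective variety $X$. Let $\mathcal K$ be a compact set of weighted homogeneous polynomials of degree $k$ such that $P(Q)$ is not pseudoeffective for any $P\in\mathcal K$. Then there is an ample bundle $E$ of rank $e$ on a smooth finite cover of $X$ such that $P(E)$ is not pseudoeffective for any $P\in\mathcal K$.
\end{lemma}

\begin{proof}
Fix an ample divisor $H$. Since $\Psef^k(X)$ is closed, the hypothesis on $Q$ also holds for the $\QQ$-twisted bundle $Q\langle\frac1mH\rangle$ when $m$ is large. Take a Bloch--Gieseker covering $f:X'\to X$, with $X'$ smooth and $f^*H\sim mH'$ \cite[Theorem 4.1.10]{PAG}. Then $E=f^*Q\otimes\OO(H')$ is ample, and $f_*P(E)=\deg(f)\cdot P(Q\langle\frac1mH\rangle)$.
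\end{proof}

\section{Grassmann bundles over unitary Shimura varieties}

We now introduce the examples, and show that for them the pseudoeffectivity of a characteristic class imposes a pointwise condition on the curvature.

\subsection*{The construction}
Fix positive integers $a,e,b$. Let $V=\CC^{a+e+b}$, with the standard Hermitian form of signature $(a+e,b)$, and let $G=\mathrm U(a+e,b)$. Denote by $D$ the set of flags
\[ K\ \subset\ F\ \subset\ V,\qquad \dim K=a,\quad\dim F=a+e, \]
such that the form is positive definite on $F$. It is open in a flag manifold, and so it is a complex manifold of dimension
\[ n\ =\ d+ab,\qquad\text{where}\quad d\ =\ e(a+b). \]
The group $G$ acts transitively on $D$, and the stabilizer of the standard flag $o$ is the compact group $G_o=\mathrm U(a)\times\mathrm U(e)\times\mathrm U(b)$. We write $K$, $F$ and $Q=F/K$ also for the tautological bundles. They are $G$-equivariant holomorphic Hermitian vector bundles on $D$.

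By a theorem of Borel \cite{Bor}, $\mathrm{SU}(a+e,b)$ contains a torsion-free cocompact lattice $\Gamma$. It acts freely and properly discontinuously on $D$, and
\[ X\ =\ X_{a,e,b}\ =\ \Gamma\backslash D \]
is a compact connected complex manifold. The bundles $K,F,Q$ descend to $X$, as do all $G$-invariant forms.

To compute curvatures, let $g$ be a local section of $G\to D$. Its columns are a frame adapted to the decomposition $V=K\oplus(F\cap K^\perp)\oplus F^\perp$, and
\[
g^{-1}dg\ =\ \begin{pmatrix}
\theta_1&-{}^t\overline\alpha&\overline\gamma\\
\alpha&\theta_2&\overline\beta\\
{}^t\gamma&{}^t\beta&\theta_3
\end{pmatrix},
\]
where $\alpha$, $\beta$, $\gamma$ have sizes $e\times a$, $e\times b$ and $a\times b$. The blocks below the diagonal are coordinates on the tangent space of the flag manifold, so the entries of $\alpha,\beta,\gamma$ are a basis of the $(1,0)$-forms. The Chern connections of $F$ and of $Q\cong F\cap K^\perp$ are obtained from the flat connection of $V$ by orthogonal projection. In particular $Q$ has connection matrix $\theta_2$, and by the Maurer--Cartan equation its curvature is
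\[ \Theta\ =\ d\theta_2+\theta_2\wedge\theta_2\ =\ \alpha\wedge{}^t\overline\alpha-\overline\beta\wedge{}^t\beta. \]
In terms of entries,
\begin{equation}\label{curv}
i\Theta_{pq}\ =\ \sum_{r=1}^a\,[\alpha_{pr},\alpha_{qr}]\ +\ \sum_{r=1}^b\,[\beta_{qr},\beta_{pr}].
\end{equation}
Everything will depend on the fact that $p$ and $q$ occur in opposite orders in the two sums. For every $v\in\CC^e$, the $(1,1)$-form $\sum\overline v_p\,i\Theta_{pq}\,v_q$ is semipositive. Thus $Q$ is semipositive in the sense of Griffiths.

In the same way one finds $i\tr\Theta_F=\sum[\beta_{pr},\beta_{pr}]+\sum[\gamma_{sr},\gamma_{sr}]$. Put
\[ \omega\ =\ i\tr\Theta,\qquad \Omega\ =\ \omega+i\tr\Theta_F. \]
Then $\omega$ is semipositive of rank $d$, with kernel $\{\alpha=\beta=0\}$, and $\Omega$ is positive definite. By Kodaira's theorem $\det Q\otimes\det F$ is ample. So $X$ is projective, and $Q$ is a nef vector bundle on it.

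We regard a weighted homogeneous polynomial $P$ of degree $k$ as a function of an $e\times e$ matrix $x$, by setting $c_j(x)=\tr\bigwedge^jx$. The closed real form $P(i\Theta)$ then represents $(2\pi)^kP(Q)$.

\subsection*{The null foliation}
Let $Y$ be the manifold of positive definite subspaces $U\subset V$ of dimension $e$. It is the homogeneous space $G/(\mathrm U(e)\times\mathrm U(a,b))$, of real dimension $2d$. Consider the equivariant submersion
\[ \rho:D\longrightarrow Y,\qquad (K,F)\mapsto F\cap K^\perp. \]
Its fibers are copies of the connected space $\mathrm U(a,b)/(\mathrm U(a)\times\mathrm U(b))$, and their tangent spaces are given by $\alpha=\beta=0$. So they are the leaves of the null foliation of $\omega$. As a smooth bundle with connection, $Q$ is the pull-back of the tautological bundle $U$ on $Y$, the latter being given the connection defined by orthogonal projection.

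Denote by $R=\bigoplus_{j=0}^{2d}R^j$ the algebra of real $G$-invariant differential forms on $Y$. Via $\rho^*$ we view them as forms on $D$ or on $X$.

\begin{lemma}\label{R}
The algebra $R$ consists of the polynomials in the Chern forms of $Q$. One has $R^{2d}=\RR\,\omega^d$, and the product $R^j\times R^{2d-j}\to R^{2d}$ is a perfect pairing.
\end{lemma}

\begin{proof}
The complexified tangent space of $Y$ at a point $U$ is
\[ \mathfrak m\ =\ \Hom(U,U^\perp)\oplus\Hom(U^\perp,U), \]
and the stabilizer of $U$ is Zariski dense in $\GL(U)\times\GL(U^\perp)$. Therefore
\[ R\otimes\CC\ =\ \Big(\bigwedge\mathfrak m^*\Big)^{\GL(U)\times\GL(U^\perp)}. \]
If $\theta'$ and $\theta''$ are the projections of $\mathfrak m$ to its two summands, the curvature of the tautological bundle is $-\theta''\wedge\theta'$.

Now choose a positive definite Hermitian form on $V$ for which $U$ and $U^\perp$ are still orthogonal. The same two formulas describe the forms on the Grassmannian $\mathrm{Gr}(e,V)$ that are invariant under the compact unitary group, and the curvature of its tautological bundle. As the Grassmannian is a compact symmetric space, its algebra of invariant forms is its cohomology ring. This ring is generated by the Chern classes of the tautological bundle and satisfies Poincar\'e duality. Since $\omega^d\ne0$, the lemma follows.
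\end{proof}

\subsection*{From classes to forms}
The main property of these examples is the following.

\begin{theorem}\label{rigid}
Let $P$ be a weighted homogeneous polynomial of degree $k$. Assume that $P(Q)$ is pseudoeffective on $X_{a,e,b}$, or that its cohomology class contains a closed semipositive current. Then the form $P(i\Theta)$ is semipositive.
\end{theorem}

\begin{proof}
We may suppose $k\le d$, since otherwise $P(i\Theta)=0$.

The first step is to average. Let $\mathcal A^j$ be the finite dimensional space of real $G$-invariant $j$-forms on $D$. The Hodge star operator of $\Omega$ preserves invariant forms, so integration over $X$ gives a perfect pairing between $\mathcal A^j$ and $\mathcal A^{2n-j}$. Given a closed semipositive $(k,k)$-current $Z$ on $X$, define $\eta_Z\in\mathcal A^{2k}$ by
\[ \int_X\eta_Z\wedge\phi\ =\ Z(\phi)\qquad\text{for all }\phi\in\mathcal A^{2n-2k}. \]
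For $\psi\in\mathcal A^{2n-2k-1}$ we have $\int_Xd\eta_Z\wedge\psi=-Z(d\psi)=0$, hence $\eta_Z$ is closed. Let $\phi_o$ be any $(2n-2k)$-form on the tangent space at $o$, and let $\phi$ be the invariant form whose value at $o$ is the average of $\phi_o$ over $G_o$. Then, at the point $o$,
\[ \eta_Z\wedge\phi_o\ =\ \eta_Z\wedge\phi\ =\ \frac{Z(\phi)}{\int_X\Omega^n}\,\Omega^n. \]
Averaging over $G_o$ preserves bidegree and semipositivity. It follows that $\eta_Z$ is a semipositive $(k,k)$-form.

Suppose that $P(Q)$ is pseudoeffective, and choose effective $\RR$-cycles $Z_m$ whose classes converge to $(2\pi)^kP(Q)$ in $N^k(X)$. The numbers $\int_X\eta_{Z_m}\wedge\Omega^{n-k}=\int_{Z_m}\Omega^{n-k}$ converge, so the semipositive forms $\eta_{Z_m}$ are bounded in $\mathcal A^{2k}$. A subsequence tends to a closed semipositive invariant form $\eta$, and
\begin{equation}\label{numbers}
\int_X\eta\wedge\phi\ =\ \int_XP(i\Theta)\wedge\phi
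\end{equation}
whenever $\phi$ is a polynomial of degree $n-k$ in the Chern forms of $Q$ and $F$. If instead we are given a closed semipositive current $Z$ in the class $(2\pi)^kP(Q)$, then $\eta=\eta_Z$ has the same properties. We will show that $\eta=P(i\Theta)$.

Apply \eqref{numbers} first to $\phi=\omega^{d-k+1}\wedge\Omega^{n-d-1}$. The right-hand side vanishes, because $P(i\Theta)\wedge\omega^{d-k+1}$ lies in $R^{2d+2}=0$. Being invariant, the form $\eta\wedge\phi$ therefore vanishes at every point. By Lemma \ref{null}, the contraction of $\eta$ with any vector field tangent to the fibers of $\rho$ is zero. As $\eta$ is closed, its Lie derivative along such a field is zero as well. The fibers are connected, so $\eta$ is the pull-back of a form on $Y$, which is necessarily $G$-invariant. In other words, $\eta\in R^{2k}$.

By Lemma \ref{R}, we may next apply \eqref{numbers} to $\phi=\psi\wedge\Omega^{n-d}$ for any $\psi\in R^{2d-2k}$. The form $(\eta-P(i\Theta))\wedge\psi$ is a multiple of $\omega^d$, and $\int_X\omega^d\wedge\Omega^{n-d}>0$. Hence $(\eta-P(i\Theta))\wedge\psi=0$ for all $\psi$, and the duality in Lemma \ref{R} gives $\eta=P(i\Theta)$.
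\end{proof}

\section{Polynomials in the first two Chern classes}

In this section we take $a=b=1$. Then $X=X_{1,e,1}$ has dimension $2e+1$: it is the variety of tangent hyperplanes of a compact ball quotient of dimension $e+1$. We will deduce Theorem \ref{A} by letting $e$ grow.

\subsection*{The Segre forms}
Here $\alpha$ and $\beta$ are columns, with entries $\alpha_p$ and $\beta_p$. Set $\tau=\sum_p\alpha_p\wedge\beta_p$ and
\[ A=\sum_p\,[\alpha_p,\alpha_p],\qquad B=\sum_p\,[\beta_p,\beta_p],\qquad C=[\tau,\tau]. \]
From \eqref{mult} and \eqref{curv} we get $\tr(i\Theta)=A+B$ and
\begin{align*}
\tr\big((i\Theta)^2\big)\ &=\ \sum_{p,q}\big([\alpha_p,\alpha_q]+[\beta_q,\beta_p]\big)\wedge\big([\alpha_q,\alpha_p]+[\beta_p,\beta_q]\big)\\
&=\ -A^2-B^2+2C.
\end{align*}
Since $2h_2(x)=(\tr x)^2+\tr(x^2)$, this yields
\begin{equation}\label{h12}
h_1(i\Theta)\ =\ A+B,\qquad h_2(i\Theta)\ =\ AB+C.
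\end{equation}
The higher Segre classes vanish. Indeed $V$ gives a flat bundle on $X$, and so $c(Q)^{-1}=c(K)\,c(V/F)$ in real cohomology. As $K$ and $V/F$ are line bundles,
\begin{equation}\label{h3}
h_j(Q)\ =\ 0\qquad\text{for }j\ge3.
\end{equation}

Let $u_p$ and $v_p$ be the tangent vectors corresponding to $\alpha_p$ and $\beta_p$ in the basis dual to $(\alpha,\beta,\gamma)$. Codimension two already shows the mechanism.

\begin{proposition}\label{two}
If $c_2(Q)+t\,c_1(Q)^2$ is pseudoeffective on $X_{1,e,1}$, then $t\ge(e-1)/2$.
\end{proposition}

\begin{proof}
The corresponding form is $(1+t)(A+B)^2-AB-C$. On the bivector $w=\sum_pu_p\wedge v_p$, the forms $A^2$ and $B^2$ vanish, $AB$ takes the value $e$, and $C$ takes the value $e^2$. So Theorem \ref{rigid} gives $(1+2t)e-e^2\ge0$.
\end{proof}

\subsection*{Arbitrary codimension}
In general we use the fact that each factor $C$ gains a power of $e$ over a factor $AB$.

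\begin{proof}[Proof of Theorem \ref{A}]
Let $P\in\Sigma_k$, and write $a_l$ for the coefficient of $h_2^lh_1^{k-2l}$ in $P$. By \eqref{h3}, the class $\sum_la_l\,h_2(Q)^lh_1(Q)^{k-2l}=P(Q)$ is pseudoeffective on $X_{1,e,1}$. By Theorem \ref{rigid} and \eqref{h12}, the form
\[ \eta\ =\ \sum_la_l\,(AB+C)^l(A+B)^{k-2l} \]
is semipositive, for every $e$.

Fix $j$ with $r=k-2j\ge0$, take $e\ge k$, and put $m=e-r$. For $0\le s\le j$ define
\[ w_s\ =\ u_1\wedge\cdots\wedge u_r\wedge\sum_{\substack{S\subseteq\{r+1,\dots,e\}\\|S|=s}}\ \bigwedge_{p\in S}(u_p\wedge v_p). \]
This is a sum of $\binom ms$ distinct basis multivectors, each having $r+s$ factors $u_p$ and $s$ factors $v_p$. Let $\iota$ be contraction with $\tau$, so that $(\tau\wedge\phi)(w)=\phi(\iota w)$. Then
\[ \iota w_s\ =\ (m-s+1)\,w_{s-1},\qquad \iota w_0\ =\ 0. \]
We evaluate on $w_j$ the monomials $A^xB^yC^z$ with $x+y+2z=k$. By \eqref{mult},
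\[ (A^xB^yC^z)(w_j)\ =\ x!\,y!\sum_{|I|=x,\ |J|=y}\big|(\alpha_I\wedge\beta_J)(\iota^zw_j)\big|^2. \]
This vanishes unless $z\le j$, $y=j-z$ and $x=r+j-z$. In that case it equals
\[ x!\,y!\,\binom m{j-z}\prod_{s=j-z+1}^{j}(m-s+1)^2, \]
a polynomial in $e$ of degree $j+z$. The largest possible degree $2j$ is attained only by the monomial $A^rC^j$, with leading coefficient $r!$. This monomial occurs in the expansion of $(AB+C)^l(A+B)^{k-2l}$ only for $l=j$, and then with coefficient $1$. Consequently
\[ 0\ \le\ \eta(w_j)\ =\ r!\,a_j\,e^{2j}+O(e^{2j-1}) \]
as $e\to\infty$, and so $a_j\ge0$.

The remaining assertions follow from $\RR[c_1,c_2]=\RR[h_1,h_2]$ and the inclusion $\Segre_k\subseteq\Sigma_k$.
\end{proof}

\section{Polynomials in all the Chern classes}

We now fix the rank $e$ and let $a$ and $b$ vary. Throughout this section, $P\in\RR[c_1,\dots,c_e]$ is weighted homogeneous of degree $k$.

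\subsection*{Partial transposes}
There is a unique expression
\[ P(x)\ =\ \sum_{\bp,\bq\in\{1,\dots,e\}^k}M_{\bp,\bq}\;x_{p_1q_1}\cdots x_{p_kq_k} \]
whose coefficients are invariant under simultaneous permutations of $\bp$ and $\bq$. The matrix $M=(M_{\bp,\bq})$ is real, and it is symmetric because $P({}^tx)=P(x)$. We view it as an endomorphism of $(\CC^e)^{\otimes k}$. Then $M$ commutes with the symmetric group $\mathfrak S_k$, and
\[ P(x)\ =\ \tr\big(M\,x^{\otimes k}\big). \]
For $0\le s\le k$, let $M^{(s)}$ be the real symmetric matrix obtained by transposing $M$ in the last $s$ factors, that is, by exchanging $p_l$ and $q_l$ for $l>k-s$. We write $M^{(s)}\ge0$ if it is positive semidefinite.

\begin{proposition}\label{ppt}
Let $\Theta$ be given by \eqref{curv}, for some $(1,0)$-forms $\alpha_{pr}$ and $\beta_{pr}$.
\begin{itemize}
\item[(a).] If $M^{(s)}\ge0$ for all $s$, then $P(i\Theta)$ is semipositive.
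\item[(b).] If the forms $\alpha_{pr},\beta_{pr}$ are linearly independent and $P(i\Theta)$ is semipositive, then $M^{(s)}\ge0$ whenever $k-s\le a$ and $s\le b$.
\end{itemize}
\end{proposition}

\begin{proof}
For $\br\in\{1,\dots,a\}^{k-s}\times\{1,\dots,b\}^s$, put
\[ \phi^{s,\br}_\bp\ =\ \bigwedge_{l\le k-s}\alpha_{p_lr_l}\ \wedge\bigwedge_{l>k-s}\beta_{p_lr_l}. \]
Substituting \eqref{curv} in $P$, and using \eqref{mult} and the invariance of $M$ under $\mathfrak S_k$, we find
\begin{equation}\label{expand}
P(i\Theta)\ =\ \sum_{s=0}^k\binom ks\sum_\br\ \sum_{\bp,\bq}M^{(s)}_{\bp,\bq}\,\big[\phi^{s,\br}_\bp,\phi^{s,\br}_\bq\big].
\end{equation}
This proves (a). For (b), choose vectors $u_{pr},v_{pr}$ dual to the forms $\alpha_{pr},\beta_{pr}$. Given complex numbers $z_\bp$, let
\[ w\ =\ \sum_\bp z_\bp\;u_{p_1,1}\wedge\cdots\wedge u_{p_{k-s},k-s}\wedge v_{p_{k-s+1},1}\wedge\cdots\wedge v_{p_k,s}. \]
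The terms of \eqref{expand} that contribute to $P(i\Theta)(w)$ have the given value of $s$, and their $\br$ consists of a permutation of $(1,\dots,k-s)$ followed by a permutation of $(1,\dots,s)$. There are $(k-s)!\,s!$ such $\br$. They contribute equally, since reordering the factors changes $\phi^{s,\br}_\bp$ and $\phi^{s,\br}_\bq$ by the same sign. Hence
\[ P(i\Theta)(w)\ =\ k!\sum_{\bp,\bq}M^{(s)}_{\bp,\bq}\,z_\bp\overline z_\bq, \]
and (b) follows.
\end{proof}

\subsection*{The coefficient of $c_1^k$}
A single transposition is enough to control the value of $P$ on line bundles.

\begin{lemma}\label{marcus}
Suppose that $P\ne0$ and $M^{(1)}\ge0$, and let $\lambda$ be the coefficient of $c_1^k$ in $P$. Then
\[ e(e+1)\cdots(e+k-1)\,\lambda\ \ge\ \tr M\ >\ 0. \]
\end{lemma}

\begin{proof}
Let $S_j=\sum_{\sigma\in\mathfrak S_j}\sigma$, acting on the first $j$ factors of $(\CC^e)^{\otimes k}$. For $2\le j\le k$, the complement of $\mathfrak S_{j-1}$ in $\mathfrak S_j$ is the double coset of the transposition $(1\,j)$, and
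\[ S_j-S_{j-1}\ =\ \frac1{(j-2)!}\,S_{j-1}\,(1\,j)\,S_{j-1}. \]
Denote by a prime the partial transpose in the $j$-th factor. Then $M'\ge0$, since $M'$ is conjugate to $M^{(1)}$ by a permutation of the factors. If $(\varepsilon_p)$ is the standard basis of $\CC^e$, the operator $(1\,j)'$ is $e$ times the orthogonal projection onto $\sum_p\varepsilon_p\otimes\varepsilon_p$ in the factors $1$ and $j$. So $(1\,j)'\ge0$. As $S_{j-1}$ is self-adjoint and does not involve the $j$-th factor,
\[ (S_j-S_{j-1})'\ =\ \frac1{(j-2)!}\,S_{j-1}\,(1\,j)'\,S_{j-1}\ \ge\ 0. \]
Therefore $\tr\big(M(S_j-S_{j-1})\big)=\tr\big(M'(S_j-S_{j-1})'\big)\ge0$. Summing over $j$ gives
\[ \tr(MS_k)\ \ge\ \tr M\ =\ \tr M^{(1)}\ >\ 0. \]

To compute the left-hand side, let $\Pi_v$ be the orthogonal projection onto a unit vector $v\in\CC^e$. By Schur's lemma, the average of $\Pi_v^{\otimes k}$ over the unit sphere is the projection $S_k/k!$ onto $\Sym^k\CC^e$, divided by its rank $\binom{e+k-1}k$. Since $\tr(M\,\Pi_v^{\otimes k})=P(\Pi_v)=\lambda$, we get $\tr(MS_k)=e(e+1)\cdots(e+k-1)\,\lambda$.
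\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Consider the bundle $Q$ on $X_{k-1,e,1}$, a variety of dimension $ek+k-1$. If $P\ne0$ and $P(Q)$ is pseudoeffective, then $M^{(1)}\ge0$ by Theorem \ref{rigid} and Proposition \ref{ppt} (b), and so $\lambda>0$ by Lemma \ref{marcus}. It remains to apply Lemma \ref{ample} to the compact set of polynomials of norm one with $\lambda\le0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Products of Segre polynomials lie in $\Sigma_k$. If $\mu_1\ge2$, the first row of the determinant defining $s_\mu$ lies in the ideal $(c_2,c_3,\dots)$. So a product having $s_\mu$ as a factor has no term $c_1^k$, and Theorem \ref{B} applies.
\end{proof}

\begin{remark}
The ample bundles obtained here are twists of a pull-back of $Q$ by a positive line bundle. So they are even positive in the sense of Griffiths.
\end{remark}

\section{Complements}

If one bounds either the dimension or the rank, then some classes outside the Segre cone do become pseudoeffective. We prove this here, and then record a setting in which the criterion of \S4 is necessary and sufficient.

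\subsection*{Bounded dimension}
Siu's criterion \cite[Theorem 2.2.15]{PAG} states that if $D_1$ and $D_2$ are nef $\QQ$-divisors on a projective variety of dimension $n$, and $D_1^n>n\,D_1^{n-1}D_2$, then $D_1-D_2$ is big.

\begin{proposition}\label{siu}
For $2\le k\le n$, one has $n\,h_1h_{k-1}-h_k\in\Sigma_{k,n}$.
\end{proposition}

\begin{proof}
By Lemma \ref{ample} it suffices to treat an ample bundle $E$, say of rank $e$. Choose $m$ such that $m\xi$ is very ample on $\PP(E)$. Let $W$ be the intersection of $e-1$ general members of $|m\xi|$. It is smooth and irreducible of dimension $n$, and by \eqref{segre} the projection $f:W\to X$ satisfies $f_*\xi^j=m^{e-1}h_j(E)$. So the nef class $H=f^*c_1(E)$ has
\[ H^n\ =\ H^{n-1}\xi\ =\ m^{e-1}c_1(E)^n\ >\ 0. \]
By Siu's criterion $tH-\xi$ is big for rational $t>n$. Thus $(nH-\xi)\,\xi^{k-1}$ is pseudoeffective on $W$, and we push this class forward to $X$.
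\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
The closed convex cone $\Sigma_{2,n}$ lies in the cone $\Schur_2$ spanned by $h_2$ and $c_2$. It contains $h_2$, and by Proposition \ref{siu} it contains $nh_1^2-h_2=c_2+(n-1)c_1^2$. So it has the stated form, with $0\le t_n\le n-1$. For $n\ge3$, apply Proposition \ref{two} with $e=\lfloor(n-1)/2\rfloor$. This gives
\[ t_n\ \ge\ t_{2e+1}\ \ge\ \frac{e-1}2\ \ge\ \frac n4-1. \]

Proposition \ref{siu} also shows that the first inclusion in (*) is strict for $k\ge2$. For the second, note that $c_2(Q)$ is not pseudoeffective on the fivefold $X_{1,2,1}$. On $X_{1,2,1}\times\PP^{k-2}$, let $E$ be the direct sum of the pull-backs of $Q$ and of $\OO(1)^{\oplus(k-2)}$. It is nef, and $c_k(E)$ pushes forward to $c_2(Q)$. Hence $c_k\notin\Sigma_{k,n}$ for $n\ge k+3$.
\end{proof}

\subsection*{Bounded rank}
The next proposition shows that Theorem \ref{A} has no analogue in a fixed rank $e\ge2$.

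\begin{proposition}\label{rank}
For each $e\ge2$ there is a smallest real number $t(e)$ such that $c_2(E)+t(e)\,c_1(E)^2$ is pseudoeffective for all nef bundles $E$ of rank $e$, on smooth projective varieties of any dimension. One has $t(e)\ge(e-1)/2$, and $t(2)\le17/2$.
\end{proposition}

\begin{proof}
The admissible values of $t$ form a closed set, which is bounded below by $(e-1)/2$ thanks to Proposition \ref{two}. We have to produce one such value.

Fix $m\ge1$, and let $q+1=\binom{m+e-1}m$ be the rank of $\Sym^mE$. Let $W$ be the fiber product over $X$ of $mq$ copies of $\PP(E)$, indexed by the pairs $(r,s)$ with $1\le r\le q$ and $1\le s\le m$. Denote by $L_{rs}$ the tautological quotients and by $\xi_{rs}$ their first Chern classes. Multiplying the lines $L_{rs}^{-1}\subset E^*$ defines on $W$ a homomorphism
\[ u:\ \bigoplus_{r=1}^q\ (L_{r1}\otimes\cdots\otimes L_{rm})^{-1}\ \longrightarrow\ \Sym^mE^*. \]

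We claim that $u$ is injective outside a subset of codimension at least $2$ in each fiber of $W\to X$. Consider the determinant $\delta$ of the $q+1$ products $\ell_{r1}\cdots\ell_{rm}\in\Sym^m\CC^e$, for $0\le r\le q$. It is a multilinear function of the vectors $\ell_{rs}\in\CC^e$, and it is nonzero because such products span $\Sym^m\CC^e$. Its irreducible factors therefore involve disjoint sets of vectors. This partitions the pairs $(r,s)$, in a way that is invariant under permuting the rows and under permuting the entries of any one row. If no factor involved two different rows, then $\delta$ would be nonzero when all the rows are given the same general value, which is absurd. So some factor involves two rows, and by invariance it involves every $\ell_{rs}$. Thus $\delta$ is irreducible. But the equation of a hypersurface along which $u$ drops rank would be a factor of $\delta$ not involving the row $r=0$. This proves the claim.

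The degeneracy locus of $u$ thus has the expected codimension, or is empty. Putting $\nu_r=\sum_s\xi_{rs}$, we conclude from the Porteous formula \cite[Theorem 14.4]{Ful} that the class
\[ c_2(\Sym^mE)\ -\ c_1(\Sym^mE)\sum_r\nu_r\ +\ \sum_{r\le r'}\nu_r\nu_{r'} \]
is effective on $W$. Multiply it by $\prod\xi_{rs}^{e-1}$ and push forward to $X$. By \eqref{segre}, this replaces $\xi_{rs}$ by $c_1$, a product of two different $\xi_{rs}$ by $c_1^2$, and $\xi_{rs}^2$ by $c_1^2-c_2$. The coefficient of $c_2(E)$ in $c_2(\Sym^mE)$ is $\binom{m+e}{e+1}$. So we obtain a pseudoeffective class $\kappa\,c_2(E)+\kappa'c_1(E)^2$, where $\kappa$ and $\kappa'$ depend only on $m$ and $e$, and
\[ \kappa\ =\ \binom{m+e}{e+1}-mq\ =\ m(q+1)\,\frac{m+e}{e(e+1)}-mq. \]
This is positive for $m\ge e^2$. For $e=2$ and $m=5$, one has $c_1(\Sym^5E)=15c_1$ and $c_2(\Sym^5E)=85c_1^2+35c_2$, and the resulting class is $10c_2+85c_1^2$.
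\end{proof}

\subsection*{Quotients of Nakano semipositive bundles}
These include all globally generated bundles, as well as the bundles $Q$ of \S2. For this class, and with semipositive currents in place of cycles, we get a complete answer in every rank and degree.

\begin{theorem}
Let $P\in\RR[c_1,\dots,c_e]$ be weighted homogeneous of degree $k$, with matrix $M$ as in \S4. The following are equivalent.
\begin{itemize}
\item[(i).] One has $M^{(s)}\ge0$ for $0\le s\le k$.
\item[(ii).] For every rank $e$ quotient $E$ of a Nakano semipositive bundle on a smooth projective variety, the Chern--Weil form of $P$ for the quotient metric is semipositive.
\item[(iii).] For every such $E$, the cohomology class $P(E)$ contains a closed semipositive current.
\end{itemize}
\end{theorem}

\begin{proof}
Diagonalizing the Nakano form, one sees that a bundle is Nakano semipositive exactly when at each point its curvature has the shape of the second sum in \eqref{curv}. This is the case for the bundle $F$ of \S2. Passing to a quotient adds a term coming from the second fundamental form, which has the shape of the first sum \cite[V.14]{Dem}. So (i) implies (ii) by Proposition \ref{ppt} (a). Clearly (ii) implies (iii). Finally, (iii) implies (i) by Theorem \ref{rigid} and Proposition \ref{ppt} (b), applied to $X_{k,e,k}$.
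\end{proof}

\section{Questions}

Theorem \ref{A} and Corollary \ref{C} are consistent with the equality $\Sigma_k=\Segre_k$ for all $k$. We have not proved it for any $k\ge3$, and it cannot be proved by applying positivity of forms to Griffiths semipositive bundles.

To see this, let $x=i\Theta$ be the curvature of such a bundle, and let $g_1,g_2,g_3$ be jointly Gaussian standard complex random vectors in a fiber, with pairwise correlations $-\frac12$. Each $(1,1)$-form $\langle xg_j,g_j\rangle$ is semipositive. By Wick's formula, the expectation of their product is
\[ (\tr x)^3+\tfrac34\tr x\,\tr(x^2)-\tfrac14\tr(x^3)\ =\ \tfrac34\,(3h_1h_2-h_3)(x). \]
So $3h_1h_2-h_3$ is represented by a form that is strongly positive in the sense of \cite{DELV}, although it lies outside $\Segre_3$.

\begin{problem}
Does $3h_1h_2-h_3$ belong to $\Sigma_3$?
\end{problem}

\noindent A negative answer would need either an obstruction to effectivity that positive forms do not see, or ample bundles without Griffiths semipositive metrics. Bundles of the latter kind have recently been found \cite{DX}; see also \cite{OAI}.

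Even in codimension two, the exact constants remain to be found.

\begin{problem}
Does $t_n/n$ have a limit, and is it $\frac14$? Does the number $t(e)$ of Proposition \ref{rank} grow linearly with $e$?
\end{problem}

\end{document}
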